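\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\begin{document}

\title{The probability of a unique stable matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine how likely a large two-sided market is to have exactly one stable matching. Worker types are drawn independently from a distribution under which preferences and priorities may be correlated. The answer depends on the \emph{diversion matrix} $Q$, whose $(f,g)$ entry is the probability that the lowest-ranked employee of firm $f$ would move to firm $g$ if dismissed.
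\begin{theorem*}
Consider either a fixed set of large firms, with any tie-free distribution of types and almost any capacities, or a market with many firms and short, dispersed preference lists. Asymptotically:
\begin{enumerate}[label=(\alph*)]
\item The stable matching is unique with probability $\E\det(I-Q)$.
\item The lattice of stable matchings is distributed as the lattice generated by Wilson's cycle popping procedure for $Q$.
\end{enumerate}
\end{theorem*}
\noindent
We also show that a uniformly random one-to-one market with $n$ workers and $n+k$ firms, $k\ge1$, has a unique stable matching with probability asymptotic to $\kappa e^{1-\kappa}$, where $\kappa=(k/n)\log(1+n/k)$.
\end{abstract}

\section{Introduction}

\cite{GNY} classify the markets of \cite{GS} that have a unique stable matching: they are those whose preferences become acyclic after the iterated deletion of unattractive alternatives. Part of their motivation is empirical. Real markets, such as the American residency match \citep{RP} and school choice in Boston \citep{PS}, have remarkably small sets of stable matchings. A classification of preference profiles cannot explain this by itself, since it does not say how often its condition is met. We therefore ask:
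\begin{quote}
\emph{Given the population from which participants are drawn, how likely is it that the stable matching is unique?}
\end{quote}

The literature on large markets answers a neighbouring question. \cite{IM}, \cite{KP} and \cite{AKL} give conditions under which the \emph{fraction} of participants with several stable partners vanishes. \cite{AL} and \cite{Arn} prove uniqueness in continuum models. These results do not decide whether a large finite market has one stable matching or many. Sharp counts are known for uniformly random preferences \citep{Pit89,Pit19}, and they rely heavily on the symmetry of that model.

Our answer is a determinant. Imagine that a firm with no vacancy dismisses its weakest employee. She joins her favourite among the other firms that would hire her. If that firm is also full, it dismisses someone in turn. Let $Q_{fg}$ be the probability, computed from the population distribution, that a dismissal at $f$ leads directly to one at $g$. Our main result, Theorem~\ref{thm:main}, says that $\det(I-Q)$ is the asymptotic probability of uniqueness, and that $Q$ determines the distribution of the whole lattice of stable matchings. It holds for a few large firms, in which case no smoothness is needed if a vanishing fraction of capacity vectors is excluded. It also holds for many firms and short lists.

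This explains both why uniqueness is common and why it is not universal. The determinant is close to one when chains of dismissals rarely return to where they began, as happens when dismissed workers often leave the market or find a vacancy. It equals one only when the digraph of $Q$ is acyclic. So a market whose continuum limit has a unique stable matching can retain a positive probability of multiplicity, however large it grows.

We prove two further results. Theorem~\ref{thm:mean} gives exact formulas, valid at every market size, for the expected number of stable matchings and of stable workforces of each firm. Theorem~\ref{thm:unbalanced} settles the puzzle with which \cite{GNY} close. They ask why one additional firm typically makes the stable matching of a uniformly random market unique. We show that it does not: the probability is asymptotic to $e\log n/n$.

Several of our tools are borrowed. Rotations are due to \cite{IL}, and cycle popping to \cite{Wil96}. Conditioning on the scores of marginal workers extends the integral formula of \cite{Knu} and \cite{Pit89}. The work closest in method is \cite{Mau}, who combines such formulas with inclusion--exclusion over rotations to compare the two deferred acceptance procedures. The result closest to Theorem~\ref{thm:unbalanced} is that of \cite{Pit19}, who finds the expected number of stable matchings in the same model and deduces uniqueness with high probability when $k/n\to\infty$.

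Section~\ref{sec:model} sets out the model and Section~\ref{sec:results} states the results. Section~\ref{sec:digraphs} explains the connection with random digraphs on which they rest, and Section~\ref{sec:conclusion} concludes. Proofs are collected in the two appendices.

\section{Matching markets and their diversion matrix}\label{sec:model}

\subsection{Markets and cutoffs}

There is a set $F$ of $m$ firms, and firm $f$ has capacity $q_f\ge1$. There are $n$ workers. A worker's \emph{type} consists of an ordered list of acceptable firms and a score $s_f$ at every firm. Firms find all workers acceptable and prefer higher scores. Types are drawn independently from a distribution $\eta$ under which each $s_f$ has no atoms. After rescaling, each $s_f$ is uniform on $[0,1]$. A worker's scores may depend on one another and on her list in any way. We ignore the null event that two workers tie at some firm or that some score is zero.

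A \emph{matching} assigns each worker to at most one acceptable firm and respects capacities. It is \emph{stable} if no worker prefers to her assignment a firm that has a vacancy or employs someone with a lower score. Let $N$ be the number of stable matchings. By \cite{GS}, $N\ge1$.

As in \cite{AL}, we describe matchings by cutoffs $p\in[0,1]^F$. A worker \emph{qualifies} for $f$ at $p$ if $f$ is on her list and $s_f\ge p_f$. Her \emph{first} and \emph{second choices} at $p$ are the two best firms for which she qualifies, with $\emptyset$ standing for a choice that does not exist.

For a matching $\mu$ in which $f$ is full, the \emph{marginal worker} of $f$ is its lowest-scoring employee, and $p_f(\mu)$ is her score. If $f$ has a vacancy, $p_f(\mu)=0$. Then $\mu$ is stable if and only if it gives every worker her first choice at $p(\mu)$. We write $R(p)=\{f:p_f>0\}$, and we order stable matchings by setting $\mu\le\mu'$ when $p(\mu)\le p(\mu')$.

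\subsection{Rotations}

The \emph{successor digraph} of a stable matching $\mu$ has the full firms as vertices. It has an arc $f\to g$ when the second choice of the marginal worker of $f$ is the full firm $g$. If her second choice is $\emptyset$ or has a vacancy, we say that $f$ \emph{exits}. The cycles of this digraph are disjoint, and we denote their number by $X(\mu)$. For a collection $A$ of these cycles, $\mu/A$ is the matching obtained by moving every marginal worker on $A$ to her second choice.

The following facts are standard \citep[cf.][]{IL,Knu}. We include a proof because we need them in terms of cutoffs.

\begin{lemma}\label{lem:rot}
\begin{enumerate}[label=(\roman*)]
\item Stable cutoff vectors are closed under coordinatewise maximum and minimum. In particular, there is a least stable matching $\mu_W$ and a greatest one $\mu_F$.
\item If $c$ is a cycle of $\mu$, then $\mu/c$ is stable. Its cutoffs are higher on $c$ and unchanged elsewhere. Every other cycle of $\mu$ is a cycle of $\mu/c$.
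\item If $\mu<\mu'$ are stable, then $\mu/c\le\mu'$ for some cycle $c$ of $\mu$.
\end{enumerate}
\end{lemma}

The matchings $\mu_W$ and $\mu_F$ are the worker-optimal and firm-optimal ones. By the lemma, $\mu_F$ is the only stable matching whose successor digraph is acyclic.

\begin{definition}
The \emph{diagram} $\Lat(\mu)$ is the digraph on the stable matchings $\nu\ge\mu$, rooted at $\mu$, with an arc labelled $c$ from $\nu$ to $\nu/c$ for each cycle $c$ of $\nu$. We identify isomorphic rooted, arc-labelled digraphs, and write $\Lat=\Lat(\mu_W)$.
\end{definition}

Thus $\Lat$ has $N$ vertices. It records the lattice of stable matchings together with the firms that take part in each rotation.

\subsection{The diversion matrix and cycle popping}

Fix versions of the conditional distributions $\eta(\cdot\mid s_f=x)$. For $f\in F$ and $g\in F\cup\{\emptyset\}$, let
\begin{align*}
d_f(p)&=\eta(\text{first choice at $p$ is } f),\\
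a_{fg}(p)&=\eta(\text{first choice at $p$ is $f$, second choice is } g\mid s_f=p_f),
\end{align*}
and let $a_f(p)=\sum_g a_{fg}(p)$. Almost surely, $a_f(p(\mu))>0$ for every stable $\mu$ and every full firm $f$ (see Lemma~\ref{lem:palm}).

\begin{definition}
The \emph{diversion matrix} at $p$ and its associated determinant are
\[
Q(p)=\Bigl(\frac{a_{fg}(p)}{a_f(p)}\Bigr)_{f,g\in R(p)},\qquad \Delta(p)=\det\bigl(I-Q(p)\bigr).
\]
An empty determinant equals $1$. We write $p^*=p(\mu_F)$ and $Q^*=Q(p^*)$.
\end{definition}

If cutoffs are read as prices, the entries of $Q(p)$ are the diversion ratios of the demand system $d$.

Now let $Q$ be any substochastic matrix with zero diagonal, indexed by a set $R$. Place an infinite stack of independent cards at each $f\in R$. A card at $f$ shows $g$ with probability $Q_{fg}$, and otherwise shows ``exit''. The top cards define a digraph. To \emph{pop} one of its cycles is to discard the top cards on that cycle. A \emph{state} records how many cards have been discarded from each stack. Let $\Lat(Q)$ be the diagram of all states reachable from the initial one, with each arc labelled by the cycle popped. For a collection $A$ of disjoint cycles, let $w(A)$ be the product of $Q_{fg}$ over its arcs.

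\begin{lemma}\label{lem:pop}
Let $\Delta=\det(I-Q)$, and let $X$ be the number of cycles formed by the initial top cards.
\begin{enumerate}[label=(\roman*)]
\item $\Prob(X=0)=\sum_A(-1)^{|A|}w(A)=\Delta$.
\item If $\Delta=0$, popping almost surely never stops. If $\Delta>0$, the expected number of states of $\Lat(Q)$ is $1/\Delta$.
\item If $\Delta>0$, then $1-\Delta\le\sum_c w(c)\le-\log\Delta$ and $\E\,4^X\le\Delta^{-3}$.
\end{enumerate}
\end{lemma}

\begin{example}\label{ex}
There are two firms, each with capacity $3n/8$. Workers list both firms in a uniformly random order, and all scores are independent. The cutoffs $(1/2,1/2)$ equate expected demand with capacity. At these cutoffs $a_1=a_2=3/4$ and $a_{12}=a_{21}=1/4$, so $Q_{12}=Q_{21}=1/3$. The diagram $\Lat(Q)$ is a path, and it has $j$ states with probability $8/9^{j}$.
\end{example}

\section{How likely is a unique stable matching?}\label{sec:results}

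Let $\TV$ denote the total variation distance between the distributions of two random objects. To sample $\Lat(Q^*)$, first draw a market and compute $Q^*$, then draw fresh stacks of cards.

\begin{theorem}\label{thm:main}
In each of the settings below,
\[
\TV\bigl(\Lat,\Lat(Q^*)\bigr)\to0,\qquad\text{and hence}\qquad \Prob(N=1)=\E\det(I-Q^*)+o(1).
\]
\begin{enumerate}[label=(\alph*)]
\item \emph{Large firms, any distribution.} $F$ and $\eta$ are fixed and $n\to\infty$. Convergence holds for almost all capacities: for every $\varepsilon>0$, the distance exceeds $\varepsilon$ for only $o(n^m)$ of the vectors $q\in\{1,\dots,n\}^F$.

\item \emph{Large firms, given capacities.} $F$ and $\eta$ are fixed, $n\to\infty$, and $q_f/n\to\sigma_f>0$. There is a vector $\bar p$ with $d_f(\bar p)=\sigma_f$ for $f\in R(\bar p)$ and $d_f(\bar p)<\sigma_f$ otherwise. For $f\in R(\bar p)$, the functions $a_{fg}$ are continuous near $\bar p$ and $a_f(\bar p)>0$. Finally, $\Delta(\bar p)>0$. In this setting $Q^*$ may be replaced by the constant matrix $Q(\bar p)$.

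\item \emph{Many firms, any capacities.} $m\to\infty$, and $\eta$ may vary with $m$. For some constants $C$ and $L$, we have $n\le Cm$ and every list has length at most $L$. Given any initial segment of a worker's list, her scores at the firms in that segment, and the event that the list continues, each firm not yet listed comes next with probability between $1/(Cm)$ and $C/m$.
\end{enumerate}
\end{theorem}

Example~\ref{ex} falls under (b), so its stable matching is unique with probability tending to $8/9$. In setting (c), the proof also shows that the probability of uniqueness stays bounded away from zero, and that the lattice is Boolean with probability tending to one.

Theorem~\ref{thm:main} and Lemma~\ref{lem:pop}(iii) immediately give a counterpart, for populations, of the acyclicity criterion of \cite{GNY}.

\begin{corollary}
In the settings of Theorem~\ref{thm:main}, $\Prob(N=1)\to1$ if and only if the total weight $\sum_c w(c)$ of the cycles of $Q^*$ tends to zero in probability. In setting (b), this happens if and only if the digraph of positive entries of $Q(\bar p)$ is acyclic.
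\end{corollary}

For instance, when all firms use the same score, a marginal worker can only move to a firm with a lower cutoff. The diversion matrix is then triangular and $\Delta=1$.

Our second result involves no limits. Call a market \emph{open} if, almost surely, $\Delta(p(\mu))>0$ for every stable $\mu$. This says that a chain of dismissals governed by $Q$ can reach an exit from every firm. Let $N_f$ be the number of different sets of workers that $f$ employs in stable matchings. Let $G^*=(I-Q^*)^{-1}$, and set $G^*_{ff}=1$ if $f$ has a vacancy.

\begin{theorem}\label{thm:mean}
In every open market,
\[
\E N=\E\,\frac{1}{\det(I-Q^*)}\qquad\text{and}\qquad \E N_f=\E\,G^*_{ff}.
\]
\end{theorem}

So $\E N_f-1$ is the expected number of times that a chain of dismissals started at $f$ returns to $f$. By Lemma~\ref{lem:rot}, at most $\sum_f(N_f-1)$ workers have more than one stable employer. If each dismissal ends the chain with probability at least $\delta$, the expected number of such workers is therefore at most $m(1/\delta-1)$, whatever the capacities and the number of workers.

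Finally, consider the \emph{uniform market}. All capacities equal one, lists are complete and uniformly random, and scores are independent of each other and of the lists.

\begin{theorem}\label{thm:unbalanced}
In the uniform market with $n$ workers and $n+k$ firms, as $n\to\infty$ and uniformly in $k\ge1$,
\[
\Prob(N=1)=(1+o(1))\,\kappa e^{1-\kappa},\qquad \kappa=\frac kn\log\Bigl(1+\frac nk\Bigr).
\]
\end{theorem}

The probability tends to zero exactly when $k/n\to0$, and to one exactly when $k/n\to\infty$. \cite{GNY} attribute to \cite{AKL} the statement that it tends to one for $k=1$. What the latter authors prove is that most \emph{participants} have a unique stable partner. The additional firm gives chains of dismissals an exit, but each dismissal finds it with probability only about $\log n/n$, which is too small to remove every cycle.

In our notation, \cite{Pit19} proved that $\E N\sim1/(\kappa e^{1-\kappa})$. Hence $\Prob(N=1)\,\E N\to1$ for every imbalance $k\ge1$, matching the reciprocal determinants in Theorems~\ref{thm:main} and~\ref{thm:mean}.

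\section{Stable matchings and random digraphs}\label{sec:digraphs}

It is awkward to examine the market from $\mu_W$, because the history of deferred acceptance biases the types of the marginal workers. We examine it from all stable matchings at once, which removes the bias.

For a cutoff vector $p$ with $R=R(p)$, let $\Prob_p$ be the following distribution of markets.
\begin{itemize}
\item Each $f\in R$ has one worker drawn from $\eta$ conditioned on $s_f=p_f$ and on first choice $f$. It has $q_f-1$ further workers drawn from $\eta$ conditioned on first choice $f$. All these workers are independent.
\item Independently, the remaining workers are drawn from $\eta$ conditioned on the event that none has first choice in $R$ and fewer than $q_g$ have first choice $g$, for each $g\notin R$.
\end{itemize}
Giving everyone her first choice yields a stable matching $\mu_p$ with cutoffs $p$.

\begin{lemma}\label{lem:palm}
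There is a measure $\Lambda$ on cutoff vectors such that, for every nonnegative measurable $\varphi$,
\begin{equation}\label{eq:palm}
\E\sum_{\mu\text{ stable}}\varphi\bigl(p(\mu),\Lat(\mu)\bigr)=\int\E_p\,\varphi\bigl(p,\Lat(\mu_p)\bigr)\,\Lambda(dp).
\end{equation}
On the face $\{p:R(p)=R\}$, it has Lebesgue density
\begin{equation}\label{eq:density}
\frac{n!}{(n-|R|)!}\,\prod_{f\in R}a_f(p)\cdot\Prob\bigl(Z_f=q_f-1\ \forall f\in R,\ \ Z_g<q_g\ \forall g\notin R\bigr),
\end{equation}
where $Z$ counts the first choices at $p$ of $n-|R|$ independent workers. Under $\Prob_p$, the successor digraph of $\mu_p$ is distributed as the top cards for $Q(p)$. The distribution of $p^*$ is $\Delta(p)\Lambda(dp)$.
\end{lemma}

Lemma~\ref{lem:palm} describes the part of the lattice that lies above a typical stable matching. M\"obius inversion recovers the whole lattice. In doing so it produces a factor $\Delta(p)$, which is exactly the factor that converts $\Lambda$ into the distribution of $p^*$. Let
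\[
\epsilon(p)=\TV\bigl(\Lat(\mu_p),\Lat(Q(p))\bigr),
\]
where the first diagram is drawn under $\Prob_p$.

\begin{lemma}\label{lem:transfer}
Let $B$ be a measurable set of cutoff vectors on which $\Delta>0$, and let $\mathcal B$ be the event that some stable matching has cutoffs outside $B$. Then
\begin{multline*}
\TV\bigl(\Lat,\Lat(Q^*)\bigr)\le \E\Bigl[\one_{\mathcal B}\Bigl(2+\sum_{\mu:\,p(\mu)\in B}2^{X(\mu)}\Bigr)\Bigr]\\
+2\int_B\min\bigl\{2^m\epsilon(p),\ \Delta(p)^{-3/2}\epsilon(p)^{1/2}\bigr\}\,\Lambda(dp).
\end{multline*}
\end{lemma}

It remains to show that $\epsilon(p)$ is small. At a large firm, the weakest few employees behave like a stack of independent cards. With many firms, eliminating the initial cycles is unlikely to create a new one, so only the top cards matter.

\section{Conclusion and open problems}\label{sec:conclusion}

\paragraph{Conclusion.}
In the large markets considered here, the population affects the lattice of stable matchings only through a matrix of diversion ratios. Multiplicity is caused by chains of dismissals that return to their origin, and the probability of avoiding it is a determinant.

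\paragraph{Open problems.}
Theorem~\ref{thm:main} does not cover every sequence of markets. It omits markets that mix a few very large firms with many small ones, and it gives no rate of convergence for large firms. Setting (b) also excludes the case $\Delta(\bar p)=0$, in which some chains of dismissals have no exit. We do not know how far the results extend to firms with substitutable preferences, for which a marginal worker is no longer defined by a single score.

\appendix

\section{Proofs of the lemmas and of Theorems~\ref{thm:main} and~\ref{thm:mean}}

We use the following observation repeatedly. For cutoff vectors $p,p'$, let $S=\{f:p'_f>p_f\}$. Then
\begin{equation}\label{eq:incl}
\text{a worker whose first choice at $p'$ is in $S$ has her first choice at $p$ in $S$.}
\end{equation}
Indeed, she still qualifies at $p$ for her choice at $p'$, and she gains no new option outside $S$.

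\begin{proof}[Proof of Lemma~\ref{lem:rot}]
Let $\mu,\mu'$ be stable with cutoffs $p,p'$, and define $S$ as above. The firms in $S$ are full under $\mu'$. By \eqref{eq:incl}, they are full under $\mu$ as well, and together they employ the same set $W_S$ of workers in both matchings.

(i) Use $\mu'$ on $W_S$ and $\mu$ on the other workers. The resulting matching has cutoffs $p\vee p'$. Every worker has her first choice at $p$ or at $p'$, and still qualifies for it. So the matching is stable.

The opposite combination has cutoffs $p\wedge p'$. A worker in $W_S$ weakly prefers $\mu$, since she qualifies at $p$ for her employer under $\mu'$. Symmetrically, the other workers weakly prefer $\mu'$. So every worker receives the better of her two assignments, which is her first choice at $p\wedge p'$.

(ii) Each firm on $c$ replaces its marginal worker by someone with a higher score. Its cutoff therefore rises, and no other cutoff changes. A worker who moves no longer qualifies for her old firm, so her new firm is her first choice. Every other worker keeps her first choice. The marginal workers on another cycle are unchanged and still qualify for their second choices.

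(iii) Here $S\neq\emptyset$ and $p=p'$ outside $S$. The marginal worker of $f\in S$ under $\mu$ is employed under $\mu'$ by some $h\in S\setminus\{f\}$. Her second choice $g$ at $p$ is at least as good for her as $h$. If $g\notin S$, she would qualify for $g$ at $p'$ and would not choose $h$. So $g\in S$. It follows that $S$ contains a cycle $c$.

Suppose that $p_g(\mu/c)>p'_g$ for some $g$ on $c$. Then all $q_g$ employees of $g$ under $\mu/c$ qualify for $g$ at $p'$. None has a better option at $p'$, because $p'\ge p$ and the newcomer does not qualify at $p'$ for her old firm. So they form the workforce of $g$ under $\mu'$. This gives $p_g(\mu/c)=p'_g$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pop}]
(i) The top cards contain $A$ with probability $w(A)$. The first equality is therefore inclusion--exclusion. The second is the expansion of the determinant over permutations.

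(ii) Whether a given state is reachable depends only on the cards that it discards. By (i), conditional on being reachable, a state has no cycle with probability $\Delta$. If $\Delta=0$, then almost surely every reachable state has a cycle.

If $\Delta>0$, an exit can be reached from every vertex along positive entries of $Q$. For such stacks, the cycle popping theorem of \cite{Wil96} states that, almost surely, all maximal sequences of pops are finite and end in the same state. Counting the reachable states with no cycle gives $1=\Delta\,\E|\Lat(Q)|$.

(iii) The first inequality is a union bound. Since $\Delta>0$, the spectral radius of $Q$ is less than one, and
\begin{equation}\label{eq:trace}
\sum_c w(c)\le\sum_{j\ge1}\frac{\operatorname{tr}Q^j}{j}=-\log\Delta.
\end{equation}
Finally, $\E\,4^X=\sum_A3^{|A|}w(A)\le\exp\bigl(3\sum_c w(c)\bigr)\le\Delta^{-3}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:palm}]
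Choose a set $R$ and distinct workers $(w_f)_{f\in R}$. Let $p_f$ be the score of $w_f$ at $f$ for $f\in R$, and let $p_g=0$ otherwise. There is at most one stable matching with full firms $R$ and these marginal workers. It exists if and only if each $w_f$ has first choice $f$ at $p$, and the first choices of the other workers satisfy the event in \eqref{eq:density}.

The scores $(p_f)_{f\in R}$ belong to different workers, so they are independent and uniform. Conditional on them, the types remain independent. Worker $w_f$ has distribution $\eta(\cdot\mid s_f=p_f)$ and the others have distribution $\eta$. Conditioning further on the requirements above gives $\Prob_p$, up to the names of the workers. Summing over $R$ and $(w_f)$ proves \eqref{eq:palm} and \eqref{eq:density}.

Under $\Prob_p$ the marginal workers are independent, and that of $f$ has second choice $g$ with probability $a_{fg}(p)/a_f(p)$. By Lemmas~\ref{lem:rot} and~\ref{lem:pop}(i), $\Prob_p(\mu_p=\mu_F)=\Delta(p)$. The last claim now follows from \eqref{eq:palm}.
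\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
In an open market, $\Delta>0$ holds $\Lambda$-almost everywhere. So Lemma~\ref{lem:palm} gives $\E N=\int d\Lambda=\E[1/\Delta(p^*)]$.

By Lemma~\ref{lem:rot}, the stable matchings with a given cutoff at $f$ have a greatest element. It is the only one among them with no cycle avoiding $f$, and the others reach it by eliminating cycles that avoid $f$. They therefore all give $f$ the same workforce. Different cutoffs give different workforces. Hence $N_f$ counts the stable matchings that have no cycle avoiding $f$.

Under $\Prob_p$, the probability of having no such cycle is the principal minor of $I-Q(p)$ on $R(p)\setminus\{f\}$, by Lemma~\ref{lem:pop}(i). This equals $\Delta(p)\,[(I-Q(p))^{-1}]_{ff}$ if $f\in R(p)$, and $\Delta(p)$ otherwise. Integrate against $\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
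Let $\Phi$ be the indicator of a set of diagrams. Define
\[
\Psi(\Lat(\mu))=\sum_A(-1)^{|A|}\,\Phi\bigl(\Lat(\mu/A)\bigr),
\]
where $A$ ranges over all collections of cycles of $\mu$. This depends only on the labelled diagram, and the same formula defines $\Psi(\Lat(Q))$. Note that $|\Psi|\le2^{X}$.

We first claim that in every market
\begin{equation}\label{eq:mobius}
\sum_{\mu\text{ stable}}\Psi(\Lat(\mu))=\Phi(\Lat).
\end{equation}
Let $M(\mu,\nu)=(-1)^{|A|}$ if $\nu=\mu/A$ for some $A$, and let $M(\mu,\nu)=0$ otherwise. We have $\mu/A\le\mu'$ exactly when $\mu\le\mu'$ and $\mu/c\le\mu'$ for every $c\in A$. By Lemma~\ref{lem:rot}(iii), it follows that
\[
\sum_{\nu\le\mu'}M(\mu,\nu)=\one\{\mu=\mu'\}.
\]
So $M$ is a left inverse of the square matrix $(\one\{\nu\le\mu'\})_{\nu,\mu'}$, and hence also a right inverse. The row of that identity indexed by $\mu_W$ reads $\sum_\mu M(\mu,\nu)=\one\{\nu=\mu_W\}$. This proves \eqref{eq:mobius}.

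Next consider stacks of cards. Conditional on the top cards containing $A$, the stacks that remain after popping $A$ have their original distribution. So, for $p\in B$,
\begin{equation}\label{eq:ideal}
\E\,\Psi(\Lat(Q(p)))=\sum_A(-1)^{|A|}w(A)\;\E\,\Phi(\Lat(Q(p)))=\Delta(p)\,\E\,\Phi(\Lat(Q(p))).
\end{equation}

We now make three comparisons. First, by \eqref{eq:mobius} and \eqref{eq:palm},
\[
\Bigl|\E\,\Phi(\Lat)-\int_B\E_p\Psi(\Lat(\mu_p))\,\Lambda(dp)\Bigr|\le\E\Bigl[\one_{\mathcal B}\Bigl(1+\sum_{\mu:\,p(\mu)\in B}2^{X(\mu)}\Bigr)\Bigr].
\]
Second, couple $\Lat(\mu_p)$ and $\Lat(Q(p))$ so that they differ with probability $\epsilon(p)$. In both, $X\le m$ and $\E\,4^X\le\Delta(p)^{-3}$. By Cauchy--Schwarz, the two expectations of $\Psi$ differ by at most $2\min\{2^m\epsilon(p),\Delta(p)^{-3/2}\epsilon(p)^{1/2}\}$.

Third, $p^*$ has distribution $\Delta\,d\Lambda$. So the integral of \eqref{eq:ideal} over $B$ is within $\Prob(\mathcal B)$ of $\E\,\Phi(\Lat(Q^*))$. Adding the three errors proves the lemma.
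\end{proof}

\subsection*{Large firms}

Fix $F$ and $\eta$, and let $e_f$ denote a coordinate vector. Given $p$ and $f\in R=R(p)$, set
\[
r_{fg}(x,h)=\begin{cases}a_{fg}(p+xe_f+he_g)&\text{if }g\in R,\\ a_{fg}(p+xe_f)&\text{otherwise,}\end{cases}
\qquad b_{fg}(x,h)=|r_{fg}(x,h)-a_{fg}(p)|,
\]
and
\[
\omega(t,h)=\sum_{f\in R}\sum_{g\ne f}\Bigl(b_{fg}(0,h)+\frac1t\int_0^t\bigl(b_{fg}(x,0)+b_{fg}(x,h)\bigr)\,dx\Bigr).
\]
Call $p$ \emph{regular} if $a_f(p)>0$ for all $f\in R$, and $\limsup_{t\downarrow0}\omega(t,h)\to0$ as $h\downarrow0$ through the rationals. A regular $p$ has $d_f(p)>0$ for all $f\in R$.

On each face, Lebesgue-almost every $p$ with $\prod_{f\in R}a_f(p)>0$ is regular. To see this, apply the Lebesgue differentiation theorem in the coordinate $p_f$, together with Fubini's theorem. For almost every $p$ and all rational $h\ge0$, the average of $b_{fg}(\cdot,h)$ over $[0,t]$ tends to $b_{fg}(0,h)$. Moreover $a_{fg}$ is monotone in $p_g$, so $b_{fg}(0,h)\to0$ as $h\downarrow0$ for almost every $p$.

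\begin{lemma}\label{lem:couple}
Let $p$ be regular and let $J\ge1$. We can couple $\Lat(\mu_p)$ with $\Lat(Q(p))$ so that they agree up to distance $J$ from their roots, with probability tending to one as $\min_{f\in R}q_f\to\infty$. If $\Delta(p)>0$, then $\epsilon(p)\to0$. In setting (b), both conclusions hold uniformly over $p$ in a neighbourhood of $\bar p$ within its face.
\end{lemma}

\begin{proof}
Fix $T$ and $h>0$, and let $t_f=T/q_f$. Give a \emph{mark} to each employee of $f\in R$ whose score is below $p_f+t_f$. The mark is her second choice $g$ at $p$, except that it is $*$ if $g\in R$ and $s_g<p_g+h$.

For a non-marginal employee, the joint density of score $p_f+x$ and mark $g$ is $r_{fg}(x,h)/d_f(p)$. For the mark $*$ it is $\sum_g\bigl(r_{fg}(x,0)-r_{fg}(x,h)\bigr)/d_f(p)$. Compare this with a reference distribution in which these densities are $a_{fg}(p)/d_f(p)$ and $0$, and in which the marginal worker has mark $g$ with probability $a_{fg}(p)/a_f(p)$. Summing over the employees of $f$, we can couple the actual marks and marked scores with the reference ones, failing with probability at most
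\[
\Bigl(\frac{2T}{d_f(p)}+\frac1{a_f(p)}\Bigr)\,\omega(t_f,h).
\]

Under the reference distribution, read the marks at $f$ in increasing order of score, treating a mark outside $R$ as ``exit''. They are independent cards for $Q(p)$, and they are independent of how many there are. Extend them to an infinite stack with fresh cards. The number of marked non-marginal employees is binomial with mean at least $Ta_f(p)/2$.

Choose $T$ large, then $h$ small, and then all $q_f$ large, so that in particular $t_f<h$. With probability as close to one as we wish, the coupling succeeds and every $f\in R$ has at least $J+1$ marked employees.

On this event, consider any sequence of at most $J$ eliminations. By induction, every worker who has moved to $g$ has score at least $p_g+h$ there, and so outranks all the marked employees of $g$. Hence the marginal worker of each firm is its lowest remaining marked employee, and every cutoff has risen by less than $h$. Her second choice is therefore still her mark. So eliminations correspond exactly to pops, which proves the first claim.

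If $\Delta(p)>0$, then $\Lat(Q(p))$ has more than $J$ states with probability at most $1/(J\Delta(p))$. Letting $J$ grow gives $\epsilon(p)\to0$. In setting (b), the functions $a_f$, $d_f$ and $\Delta$ are bounded below near $\bar p$, and $\omega$ is uniformly small by uniform continuity. So all the estimates are uniform.
\end{proof}

If $|\Lat(\mu)|\le J$, then $p_f(\mu)$ is among the $J$ highest stable cutoffs of $f$, for each $f$. This follows by taking joins with $\mu$. Hence at most $J^m$ stable matchings satisfy $|\Lat(\mu)|\le J$. We count the others using \eqref{eq:palm} and the bound
\[
\Prob_p(|\Lat(\mu_p)|>J)\le\epsilon(p)+\min\{1,1/(J\Delta(p))\}.
\]
Lemma~\ref{lem:transfer} then gives, for every $J$,
\begin{equation}\label{eq:fixed}
\TV\bigl(\Lat,\Lat(Q^*)\bigr)\le(2+2^mJ^m)\,\Prob(\mathcal B)+2^m\int_B\Bigl(3\epsilon+\min\Bigl\{1,\frac1{J\Delta}\Bigr\}\Bigr)\,d\Lambda.
\end{equation}

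\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We show that the distance tends to zero on average over $q\in\{1,\dots,n\}^F$. The statement then follows from Markov's inequality.

Write $\Lambda_q$ for the measure of Lemma~\ref{lem:palm}. Suppose that $0\le\varphi(p,q)\le1$, and that $\varphi$ depends on $q$ only through $(q_f)_{f\in R(p)}$. Summing \eqref{eq:density} over $q$ gives
\begin{equation}\label{eq:avg}
n^{-m}\sum_q\int\varphi(p,q)\,\Lambda_q(dp)\le\sum_{R\subseteq F}\int_{(0,1)^R}\prod_{f\in R}a_f(p)\;\E\,\varphi(p,Z+\one)\,dp.
\end{equation}
At a regular $p$, we have $Z_f\to\infty$ in probability for every $f\in R$. So if $\varphi(p,q)\to0$ at each regular $p$ as $\min_{f\in R}q_f\to\infty$, then the right side of \eqref{eq:avg} tends to zero by dominated convergence.

Take $B=\{\Delta>0\}$. For any $J'$,
\[
\Prob(\mathcal B)\le\frac{\E N}{J'}+\int_{\{\Delta=0\}}\Prob_p\bigl(|\Lat(\mu_p)|\le J'\bigr)\,\Lambda_q(dp).
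\]
By \eqref{eq:avg} with $\varphi=1$, the average of $\E N$ is at most $2^m$. The integrand tends to zero at regular points, by Lemmas~\ref{lem:pop}(ii) and~\ref{lem:couple}. Since $J'$ is arbitrary, the average of $\Prob(\mathcal B)$ tends to zero. By Lemma~\ref{lem:couple}, so does the average of $\int_B\epsilon\,d\Lambda_q$.

The upper limit of the average of \eqref{eq:fixed} is therefore at most
\[
2^m\sum_R\int_{(0,1)^R\cap B}\min\{1,1/(J\Delta(p))\}\,dp.
\]
This tends to zero as $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $R=R(\bar p)$. Raising $p_f$ sends the workers it excludes to their second choices. So $d$ is continuously differentiable near $\bar p$ within its face, with
\[
\partial d_g/\partial p_f=a_{fg}-\one\{f=g\}\,a_f.
\]
Let $u^{\top}=\one^{\top}(I-Q(\bar p))^{-1}$, which is a positive vector. Put $v_f=u_f/a_f(\bar p)$ for $f\in R$, and $v_f=0$ otherwise. For $g\in R$, the derivative of $d_g$ at $\bar p$ in direction $v$ is $-1$.

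Let $p^\pm=\bar p\pm tv$. For small $t>0$, we have $d_g(p^+)<\sigma_g$ for all $g$, and $d_g(p^-)>\sigma_g$ for all $g\in R$. By the law of large numbers, with probability tending to one, fewer than $q_g$ workers choose $g$ at $p^+$ for every $g$, and more than $q_g$ workers choose $g$ at $p^-$ for every $g\in R$.

On this event, let $p$ be any stable cutoff vector. The firms in $S=\{f:p_f>p_f^+\}$ are full at $p$. By \eqref{eq:incl}, at least $\sum_{f\in S}q_f$ workers choose from $S$ at $p^+$, so $S$ is empty. Likewise, if $\{f:p_f^->p_f\}$ were nonempty, \eqref{eq:incl} would show that it is over capacity at $p$. So every stable cutoff vector lies in the box $B=[p^-,p^+]$, and $\Prob(\mathcal B)\to0$.

For small $t$, we have $\Delta\ge\delta$ on $B$ for some $\delta>0$. Since $\Delta\,d\Lambda$ is a probability measure, $\Lambda(B)\le1/\delta$. By Lemma~\ref{lem:couple}, $\epsilon\to0$ uniformly on $B$. Now let $n\to\infty$ and then $J\to\infty$ in \eqref{eq:fixed}.

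Finally, $t$ can be arbitrarily small, so $Q^*\to Q(\bar p)$ in probability. Coupling the first $J+1$ cards of each stack, for large $J$, gives $\TV(\Lat(Q^*),\Lat(Q(\bar p)))\to0$.
\end{proof}

\subsection*{Many firms}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $K=LC$. All implied constants depend only on $L$ and $C$.

\emph{Step 1: the diversion matrix.} A worker lists a given firm with probability at most $K/m$. So, for some constant $\alpha>0$ and all large $m$, each firm is listed by nobody with probability at least $(1-K/m)^{Cm}\ge3\alpha$. Changing one list changes the number of such firms by at most $L$. By the bounded differences inequality, there are at least $2\alpha m$ of them with probability tending to one.

Let $B$ be the set of cutoff vectors with at least $2\alpha m$ zero coordinates. Then $\Prob(\mathcal B)\to0$. All stable matchings have the same full firms, so on $\mathcal B$ none of them has cutoffs in $B$. The first term in Lemma~\ref{lem:transfer} is thus $2\Prob(\mathcal B)$.

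The conditioning that defines the marginal worker of $f$ involves only her list up to $f$ and her scores on that segment. Hence, for $\Lambda$-almost every $p\in B$, we have $Q_{fg}(p)\le K/m$. Furthermore, $f$ exits if her list ends at $f$, or if its next entry has a vacancy. This has probability at least $(2\alpha m-L)/(Cm)\ge\delta:=\alpha/C$. It follows that $\operatorname{tr}Q^j\le K(1-\delta)^{j-1}$, and \eqref{eq:trace} gives $\Delta\ge e^{-K/\delta}$. In particular, $\Lambda(B)\le e^{K/\delta}$. Discarding a $\Lambda$-null subset of $B$ changes nothing, so by Lemma~\ref{lem:transfer} it suffices to prove that $\epsilon(p)=O(1/m)$ for these $p$.

\emph{Step 2: reduction to new cycles.} Couple the successor digraph $\Gamma$ of $\mu_p$ with the initial top cards. Eliminate all the cycles of $\Gamma$, and let $\Gamma'$ be the new successor digraph. A new cycle that appeared partway through would persist in $\Gamma'$, by Lemma~\ref{lem:rot}(ii). So if $\Gamma'$ is acyclic, $\Lat(\mu_p)$ is the Boolean lattice on the cycles of $\Gamma$. The same holds for the cards. It is therefore enough to show, in both models, that $\Gamma'$ has a cycle with probability $O(1/m)$.

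Let $U$ be the set of firms on cycles of $\Gamma$, and let $T\supseteq U$ be the set of full firms whose path in $\Gamma$ never exits. Paths starting outside $T$ are unchanged in $\Gamma'$, so any cycle of $\Gamma'$ lies in $T$.

For a full firm $f$, let $\Gamma(f)$ be the second choice of its marginal worker. Let $H_f$ consist of the firms on her list other than $f$ and $\Gamma(f)$, together with, if $q_f\ge2$, the firms other than $f$ listed by the second-lowest employee of $f$. We claim:
\begin{equation}\label{eq:new}
\text{if $\Gamma'$ has a cycle, then some $f\in T$ has $H_f\cap T\ne\emptyset$.}
\end{equation}
If the cycle avoids $U$, it uses an arc $h\to g$ that is not in $\Gamma$. The marginal worker of $h$ is unchanged, so $g\in H_h$. Otherwise the cycle uses an arc $h\to g$ with $h\in U$. The new marginal worker of $h$ is either its second-lowest original employee, in which case $g\in H_h$, or the newcomer from some $f\in U$, in which case $g\in H_f$. This proves \eqref{eq:new}. For the cards, \eqref{eq:new} holds with $H_f$ consisting of the firm, if any, on the second card at $f$.

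\emph{Step 3: new cycles are unlikely.} In both models the pairs $(\Gamma(f),H_f)$ are independent across firms, and $|H_f|\le2L$. Also $\Prob(\Gamma(f)\in H_f\cap R(p))\le LK/m$, because the second-lowest employee, or second card, is independent of the first.

Condition on $(\Gamma(f),H_f)$, where $f$ does not exit, and fix a full firm $g\in H_f$ with $g\ne\Gamma(f)$. Reveal the arcs along the path from $\Gamma(f)$. Call an arc a \emph{hit} if it lands on $f$, on $g$, or on a firm already visited. After the first hit, continue from $g$, whose arc has not yet been revealed. If both $f$ and $g$ lie in $T$, then two hits occur before any exit. The $i$th revealed arc is a hit with conditional probability at most $(i+2)K/m$, and an exit with conditional probability at least $\delta$. So $f,g\in T$ has conditional probability at most
\[
\sum_{i<j}(1-\delta)^{j-2}(i+2)(j+2)\frac{K^2}{m^2}=O(m^{-2}).
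\]
If instead $g=\Gamma(f)$, one hit is still required, and this has conditional probability $O(1/m)$. Summing over $f$, the event in \eqref{eq:new} has probability at most
\[
m\Bigl(2L\cdot O(m^{-2})+\frac{LK}{m}\cdot O(m^{-1})\Bigr)=O(1/m).\qedhere
\]
\end{proof}

In all three settings, the formula for $\Prob(N=1)$ follows from Lemma~\ref{lem:pop}(i).

\section{The unbalanced uniform market}

\begin{proof}[Proof of Theorem~\ref{thm:unbalanced}]
If $k/n\to\infty$, then $\kappa\to1$, and $\Prob(N=1)\to1$ because $\E N\to1$ \citep{Pit19}. By passing to subsequences, we may therefore assume that $k=O(n)$. Put $m=n+k$ and $\ell=\log(m/k)$. Then $\kappa=k\ell/n\ge(\log n)/n$, and $\ell$ is bounded away from zero.

\emph{Step 1: running deferred acceptance.} We use the coupon collector description of \cite{Wil72} and \cite{Knu}. At the times of a Poisson process of rate $m$, an unassigned worker applies to a uniformly random firm with a fresh uniform score. If she has applied there before, the application is \emph{void} and is ignored. Firms then receive independent Poisson streams of rate one, which we continue forever. The algorithm reaches $\mu_W$ at the time $\tau$ when $n$ firms have received an application.

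Let $y_g=1-p_g(\mu_W)$, let $Y=\sum_g y_g$, and let $\hat\kappa=k/Y$. Let $Y^\circ(t)$ be the sum, over firms, of one minus the highest score received by time $t$. Void applications count here, and a firm with no application contributes $1$. Thus $Y^\circ(t)$ is nonincreasing, and it is a sum of $m$ independent $[0,1]$-valued variables with mean $(1-e^{-t})/t$.

The following hold simultaneously on an event $\mathcal E$ of probability $1-O(n^{-2})$.
\begin{enumerate}[label=(\roman*)]
\item $\tau\le\log^2n$, and at most $2m\log^2n$ applications are made.
\item $Y^\circ(j)\ge m/(2j)$ for all integers $1\le j\le\lceil\log^2n\rceil$.
\item No worker makes more than $v:=\log^8n$ applications.
\item At most $\log^{11}n$ applications are void.
\end{enumerate}
Statement (i) follows from a union bound over firms and a Poisson tail bound. Statement (ii) follows from Hoeffding's inequality.

For (iii), stop the process at time $\log^2n$, or earlier if $Y^\circ$ falls below $m/(2\lceil\log^2n\rceil)$. Until then, a worker who has made fewer than $v$ applications has her next one accepted with conditional probability at least $(Y^\circ-v)/m\ge1/(3\log^2n)$. While she holds a position, she is displaced at rate at most one. So, except with probability $n^{-\omega(1)}$, she is displaced at most $\log^3n$ times, and each of her searches takes at most $\log^4n$ applications. This gives (iii). While (iii) holds, each application is void with conditional probability at most $v/m$. A Chernoff bound then gives (iv).

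On $\mathcal E$ we have $0\le Y-Y^\circ(\tau)\le\log^{11}n$. The time $\tau$ is a sum of independent exponentials with rates $k+1,\dots,m$. It has mean $\ell+O(1/k)$ and variance at most $1/k$. Since $k\ell^2\to\infty$, we have $\tau/\ell\to1$ in $L^2$.

Now $\E Y^\circ(\ell)=n/\ell$. Applying Hoeffding's inequality at the times $(1\pm\varepsilon)\ell$ and using monotonicity, we find that $Y\ell/n\to1$ in probability. That is, $\hat\kappa/\kappa\to1$ in probability. On $\mathcal E$, statement (ii) also gives $\hat\kappa/\kappa\le2(\tau+1)/\ell$, which is bounded in $L^2$. Therefore
\begin{equation}\label{eq:ui}
\E\bigl[\one_{\mathcal E}\,\hat\kappa e^{1-\hat\kappa}\bigr]=(1+o(1))\,\kappa e^{1-\kappa}.
\end{equation}

\emph{Step 2: the determinant.} Condition on the application streams, and complete the lists and scores with independent randomness. The arcs of the successor digraph of $\mu_W$ are then independent. Let $\hat Q$ be the matrix of their probabilities, indexed by the $n$ full firms. By Lemmas~\ref{lem:rot} and~\ref{lem:pop}(i), the conditional probability of uniqueness is $\det(I-\hat Q)$.

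Work on $\mathcal E$, where $Y\ge n/(3\log^2n)$, and put $\zeta=v/Y$. Let $V_f$ be the set of firms to which the employee of $f$ has applied. It contains $f$, and all its members are full. Her second choice is not in $V_f$. She qualifies for each $g\notin V_f$ independently with probability $y_g$, and her second choice is uniform among those firms.

So her second choice is $g\notin V_f$ with probability $y_g\,\E[1/(1+S)]$, where $S$ is a sum of independent Bernoulli variables with $\E S=Y-O(v)$. We have
\[
\frac1{1+\E S}\le\E\frac1{1+S}=\int_0^1\E(1-t)^S\,dt\le\int_0^1e^{-t\E S}\,dt\le\frac1{\E S}.
\]
The probability is therefore $(1+O(\zeta))\,y_g/Y$. Summing over the $k$ vacant firms, for all of which she qualifies, shows that $f$ exits with probability $(1+O(\zeta))\hat\kappa$.

Write $\hat Q=\one\pi^{\top}+D$, where $\pi_g=y_g/Y$, so that $\pi^{\top}\one=1-\hat\kappa$. The entries of $D$ are $O(1/Y)$ and its absolute row sums are $O(\zeta)$. Every coordinate of $D\one$ is $O(\zeta\hat\kappa)$. Since $\hat Q$ has zero diagonal, $\operatorname{tr}D=-(1-\hat\kappa)$. For $j\ge2$, we have $|\operatorname{tr}D^j|\le O(n/Y)\,O(\zeta)^{j-1}$. As $n\zeta/Y\to0$,
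\[
\det(I-D)=\exp\Bigl(-\sum_{j\ge1}\frac{\operatorname{tr}D^j}{j}\Bigr)=(1+o(1))\,e^{1-\hat\kappa}.
\]
Moreover, $(I-D)^{-1}\one=\one+(I-D)^{-1}D\one$ has all its coordinates equal to $1+O(\zeta\hat\kappa)$. The formula for the determinant of a rank-one update now gives, uniformly on $\mathcal E$,
\[
\det(I-\hat Q)=\det(I-D)\,\bigl(1-\pi^{\top}(I-D)^{-1}\one\bigr)=(1+o(1))\,\hat\kappa e^{1-\hat\kappa}.
\]
Take expectations and use \eqref{eq:ui}. The complement of $\mathcal E$ contributes $O(n^{-2})=o(\kappa)$.
\end{proof}

\end{document}
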